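\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\hL}{\widehat{\mathbb L}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathbin{\mathcal G}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\tMC}{\widetilde{\mathrm{MC}}}

\title[Maurer--Cartan classes in Lie models]{Maurer--Cartan classes in the Lie model of a simplicial complex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buijs, F\'elix, Murillo and Tanr\'e proved that the gauge classes of Maurer--Cartan elements in the Lie model of a finite simplicial complex $X$ are in bijection with $\pi_0(X\sqcup\{*\})$. We give a short, self-contained proof. It uses only two properties of the model: the vertices are Maurer--Cartan elements, and the linear part of the differential of an edge is its boundary. It needs no decomposition of the model and no homotopy theory of Lie algebras.
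\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
We work over $\Q$. For a graded vector space $V$, let $\LL(V)\subset T(V)$ be the free graded Lie algebra inside the tensor algebra. Let $\hL(V)$ be its completion, degree by degree, with respect to bracket length. A differential $d$ on $L=\hL(V)$ is a continuous derivation of degree $-1$ with $d^2=0$. We write $\partial\colon V\to V$ for its linear part.

An element $u\in L_{-1}$ is \emph{Maurer--Cartan} if $du+\frac12[u,u]=0$. The space $L_0$ is a group under the Baker--Campbell--Hausdorff product $*$. It acts on the set $\MC(L)$ of Maurer--Cartan elements by the \emph{gauge action}
\begin{equation}\label{gauge}
x\cG u=e^{\ad_x}(u)-\frac{e^{\ad_x}-1}{\ad_x}(dx),
\end{equation}
and $\tMC(L)$ denotes the set of orbits.

The Lie model $\cL_X=(\hL(V),d)$ of a finite simplicial complex $X$ was constructed in \cite{models}. We need just two of its defining properties:
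\begin{itemize}
\item[(M1)] $(V,\partial)$ is the desuspended rational chain complex of $X$, so an $n$-simplex is a generator of degree $n-1$;
\item[(M2)] every vertex is a Maurer--Cartan element.
\end{itemize}

\begin{theorem}[Buijs--F\'elix--Murillo--Tanr\'e \cite{main}]\label{thm:X}
For every finite simplicial complex $X$ there is a bijection
\[
\pi_0(X\sqcup\{*\})\cong\tMC(\cL_X).
\]
It sends $*$ to the class of $0$, and a component of $X$ to the class of any of its vertices.
\end{theorem}

\subsection*{Previous work}
The interval was treated in \cite{interval}. The proof of the general case in \cite{main}, which is the most direct earlier proof we know, has four stages.
\begin{enumerate}
\item The model of a connected graph is split as the coproduct of a small model and a contractible one. This uses a maximal tree, products of edges along paths, and an isomorphism between the Lawrence--Sullivan interval and a cylinder.
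\item The splitting is extended to all connected complexes by induction on dimension, using cofibrancy and lifting of quasi-isomorphisms. This gives a normal form for $d$.
\item The contractible factor is removed by an invariance theorem for $\tMC$.
\item Maurer--Cartan elements are normalized by successive approximation, in two separate cases. One uses a homology computation in the normal form. The other uses the theorem $H(\cL_X)=0$ of \cite{homotopy}.
\end{enumerate}

There are also related results with heavier proofs. Lazarev and Markl \cite[Theorem~1.7]{LM} showed, using model categories and Koszul duality, that the Maurer--Cartan space of a ``disjoint product'' of complete Lie algebras is equivalent to the disjoint union of their Maurer--Cartan spaces. Maunder \cite{Maunder} obtained an analogue from a model structure on curved Lie algebras. Theorem~\ref{thm:X} is also the $\pi_0$ part of the statement that the realization of $\cL_X$ is the Bousfield--Kan completion of $X$ with a point added. For this see \cite{homotopy}, which uses Theorem~\ref{thm:X} as an input, the generalization \cite{FFM}, and the curved version \cite{CF}.

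\subsection*{What is new}
Our proof dispenses with stages (1)--(3), with the theorem $H(\cL_X)=0$, and with the separate cases in (4). It also proves the following more general statement, in which no formula for $d$ is assumed on generators of degree $\ge0$.

\begin{theorem}\label{thm:alg}
Let $L=(\hL(V),d)$ with $V=V_{-1}\oplus V_0\oplus\dots\oplus V_N$. Suppose that $a_1,\dots,a_k\in V_{-1}$ are Maurer--Cartan elements whose classes form a basis of $V_{-1}/\partial V_0$. Then every $u\in\MC(L)$ is gauge equivalent to exactly one element of
\[
S=\{0,a_1,\dots,a_k\}.
\]
This element is congruent modulo $\partial V_0$ to the linear part of $u$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:X} from Theorem~\ref{thm:alg}]
Choose one vertex $a_i$ in each component of $X$. By (M2) these are Maurer--Cartan elements, and by (M1) they give a basis of $V_{-1}/\partial V_0=H_0(X;\Q)$. So $S$ is a set of representatives for $\tMC(\cL_X)$. Any vertex in the component of $a_i$ is congruent to $a_i$ modulo $\partial V_0$, hence gauge equivalent to it.
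\end{proof}

The new idea is to filter $L$ by giving weight $0$ to all the $a_i$ at once, and weight $1$ to $\partial V_0$ and $V_{\ge0}$. The part of weight one then has no homology in negative degrees, by a two-line computation that uses only the Maurer--Cartan equations of the $a_i$ (Lemma~\ref{lem:key}). This is why no normal form is needed.

The other ingredients are known, and we include their proofs. Counting letters, and viewing an ideal as a free Lie algebra on iterated brackets with a vertex, are ideas already used in \cite{main,homotopy}. The passage from weight one to higher weights is a case of the classical isomorphism $H\LL(M)\cong\LL(HM)$ \cite[Appendix~B]{Quillen}. The final approximation is the standard one of deformation theory; compare \cite{GM}, \cite{main} and \cite[Lemma~2.2]{Berglund}.

\section{Two standard facts}\label{sec:facts}

\subsection*{Twisting}
If $z\in\MC(L)$, then $d_z=d+\ad_z$ is a differential, and $u\mapsto u-z$ is a gauge-equivariant bijection $\MC(L,d)\to\MC(L,d_z)$. Indeed, $d_z^2=\ad_{dz+\frac12[z,z]}=0$, and
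\begin{gather*}
d_z(u-z)+\tfrac12[u-z,u-z]=du+\tfrac12[u,u],\\
e^{\ad_x}(u-z)-\frac{e^{\ad_x}-1}{\ad_x}(d_zx)=(x\cG u)-z,
\end{gather*}
the last identity because $d_zx=dx-\ad_x(z)$.

\subsection*{Lazard elimination}
For graded vector spaces $A$ and $W$, the ideal generated by $W$ in $\LL(A\oplus W)$ is the free Lie algebra on $M=T(A)\otimes W$, embedded by
\[
b_1\cdots b_r\otimes w\longmapsto[b_1,[\dots,[b_r,w]\dots]].
\]
(For the ungraded case see \cite[Ch.~II, \S2.9]{Bourbaki}.) To prove this, let $\LL(A)$ act on $M$ by left multiplication, and hence on $\LL(M)$ by derivations. The displayed map is $\LL(A)$-equivariant, so it extends to a morphism $\LL(A)\ltimes\LL(M)\to\LL(A\oplus W)$. Freeness of $\LL(A\oplus W)$ gives a morphism back. Both algebras are generated by $A\oplus W$, on which both morphisms are the identity, so they are mutually inverse.

\section{Proof of Theorem~\ref{thm:alg}}

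\subsection*{Step 1: the filtration}
Write $V=A\oplus W$, where
\[
A=\operatorname{span}(a_1,\dots,a_k),\qquad W=\partial V_0\oplus V_{\ge0}.
\]
The \emph{weight} of an iterated bracket of homogeneous letters from $A$ and $W$ is its number of letters from $W$. Let $E^n\subset\LL(V)$ be the span of the brackets of weight $n$. A bracket of weight $n$ and degree $q$ has at most $nN-q$ letters from $A$. Hence $L=\prod_{n\ge0}E^n$, degree by degree. The subspaces $F^n=\prod_{j\ge n}E^j$ are closed ideals. Since $A$ lies in degree $-1$, the algebra $E^0=\LL(A)$ satisfies
\begin{equation}\label{E0}
E^0_{\ge0}=0,\qquad E^0_{-1}=A.
\end{equation}

We claim that $dF^n\subset F^n$ for all $n$. By the Leibniz rule it suffices to show $dW\subset F^1$. For $x\in V_{\ge0}$, \eqref{E0} shows that the weight-zero part of $dx$ is the $A$-component of $\partial x$, which is zero. So $dV_{\ge0}\subset F^1$. For $x\in V_0$, the element $dx-\partial x$ is a series of brackets of degree $-1$ and length at least $2$. Each of these has a letter in $V_{\ge0}$, so its differential lies in $F^1$. Therefore $d(\partial x)=-d(dx-\partial x)\in F^1$, which proves the claim.

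\subsection*{Step 2: the invariant}
By Step~1, the projection $p\colon L\to L/F^1=\LL(A)$ is a morphism of differential graded Lie algebras. By \eqref{E0}, it sends $u\in L_{-1}$ to the element of $A$ congruent modulo $\partial V_0$ to the linear part of $u$. It also kills $L_0$, so by \eqref{gauge} it is constant on gauge orbits. In particular, distinct elements of $S$ are not gauge equivalent.

Now let $u\in\MC(L)$ and put $z=p(u)=\sum_i\lambda_ia_i$. The Maurer--Cartan equation for $z$, written in $T(A)$, is
\[
\sum_{i,j}\lambda_i\lambda_j\,a_i\otimes a_j=\sum_i\lambda_i\,a_i\otimes a_i .
\]
Thus $\lambda_i^2=\lambda_i$, and $\lambda_i\lambda_j=0$ for $i\ne j$. That is, $z\in S$.

It remains to show that $u$ is gauge equivalent to $z$. For this we may replace $d$, $u$, $S$ by $d_z$, $u-z$, $S-z$. Indeed, $d_z$ has the same linear part as $d$, and the nonzero elements of $S-z$ form a basis of $A$ consisting of Maurer--Cartan elements for $d_z$. So the hypotheses of the theorem still hold, with the same $A$, $W$ and $p$. \emph{We therefore assume $z=0$, that is, $u\in F^1$.}

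\subsection*{Step 3: no homology in negative degrees}
Let $\delta$ be the weight-preserving part of $d$. Since $d$ does not lower weight, $\delta$ is a derivation of $\LL(V)=\bigoplus_nE^n$ with $\delta^2=0$. It satisfies $\delta a_i=-\frac12[a_i,a_i]$.

\begin{lemma}\label{lem:key}
$H_q(E^n,\delta)=0$ for all $n\ge1$ and $q<0$.
\end{lemma}

\begin{proof}
By Lazard elimination, $\bigoplus_{n\ge1}E^n$ is the free Lie algebra on $M=E^1\cong T(A)\otimes W$. In particular, every $y\in M$ has a \emph{unique} expression
\[
y=w+\sum_i[a_i,m_i],\qquad w\in W,\quad m_i\in M .
\]

\emph{The case $n=1$.} Suppose $y$ is a cycle of negative degree. If $w\neq0$, then $w=\partial x$ for some $x\in V_0\subset M$, by the definition of $W$. The linear part of $\delta x$ is $w$, so after subtracting $\delta x$ from $y$ we may assume $w=0$. The Jacobi identity gives $\frac12[[a_i,a_i],m_i]=[a_i,[a_i,m_i]]$, and therefore
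\[
0=\delta y=-\sum_i\bigl[a_i,\ [a_i,m_i]+\delta m_i\bigr].
\]
By uniqueness, $[a_i,m_i]=-\delta m_i$ for every $i$. Hence $y=-\delta\bigl(\sum_im_i\bigr)$ is a boundary.

\emph{General $n$.} Split the complex $M$ as $K\oplus C\oplus\delta C$, with $\delta K=0$ and $\delta$ injective on $C$. By the first case, $K\cong H(M)$ lies in degrees $\ge0$. Let $s$ be the derivation of $\LL(M)$ of degree $1$ that vanishes on $K\oplus C$ and sends $\delta c$ to $c$ for $c\in C$. The derivation $\theta=\delta s+s\delta$ is zero on $K$ and the identity on $C\oplus\delta C$. So it multiplies a bracket of elements of $K$, $C$ and $\delta C$ by the number of entries from $C$ and $\delta C$. For a bracket of negative degree this number is positive. Thus $\theta$ is invertible on $E^n_{<0}$, and it commutes with $\delta$. If $y\in E^n_{<0}$ is a cycle, then so is $\theta^{-1}y$, and $y=\delta(s\theta^{-1}y)$.
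\end{proof}

\subsection*{Step 4: successive approximation}
Put $u_1=u\in F^1$. Suppose $u_n\in F^n$ is a Maurer--Cartan element, and let $y$ be its part of weight $n$. Since $[u_n,u_n]\in F^{2n}\subset F^{n+1}$, the Maurer--Cartan equation gives $\delta y=0$. By Lemma~\ref{lem:key}, $y=\delta x_n$ for some $x_n\in E^n_0$. By \eqref{gauge},
\[
u_{n+1}:=x_n\cG u_n\equiv u_n-dx_n\equiv0\pmod{F^{n+1}},
\]
so the construction continues.

The products $g_n=x_n*\dots*x_1$ satisfy $g_{n+1}\equiv g_n$ modulo $F^{n+1}$. Hence there is $g\in L_0$ with $g\equiv g_n$ modulo $F^{n+1}$ for every $n$. As $F^{n+1}$ is a closed ideal preserved by $d$,
\[
g\cG u\equiv g_n\cG u=u_{n+1}\equiv0\pmod{F^{n+1}}
\]
for every $n$. Therefore $g\cG u=0$. This proves Theorem~\ref{thm:alg}, and with it Theorem~\ref{thm:X}. \qed

\begin{thebibliography}{99}

\bibitem{Berglund}
A.~Berglund, \emph{On exponential groups and Maurer--Cartan spaces}, arXiv:2305.06904.

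\bibitem{Bourbaki}
N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem{interval}
U.~Buijs, Y.~F\'elix, A.~Murillo and D.~Tanr\'e, \emph{The Deligne groupoid of the Lawrence--Sullivan interval}, Topology Appl. \textbf{204} (2016); arXiv:1510.02268.

\bibitem{main}
U.~Buijs, Y.~F\'elix, A.~Murillo and D.~Tanr\'e, \emph{Maurer--Cartan elements in the Lie models of finite simplicial complexes}, Canad. Math. Bull. \textbf{60} (2017); arXiv:1606.08794.

\bibitem{homotopy}
U.~Buijs, Y.~F\'elix, A.~Murillo and D.~Tanr\'e, \emph{Homotopy theory of complete Lie algebras and Lie models of simplicial sets}, J. Topol. \textbf{11} (2018); arXiv:1601.05331.

\bibitem{models}
U.~Buijs, Y.~F\'elix, A.~Murillo and D.~Tanr\'e, \emph{Lie models of simplicial sets and representability of the Quillen functor}, Israel J. Math. \textbf{238} (2020), 313--358; arXiv:1508.01442.

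\bibitem{CF}
R.~Campos and M.~Fuentes, \emph{Free rational homotopy theory via curved Lie algebras and counital $C_\infty$-coalgebras}, arXiv:2612.11622.

\bibitem{FFM}
Y.~F\'elix, M.~Fuentes and A.~Murillo, \emph{A Lie characterization of the Bousfield--Kan $\Q$-completion and $\Q$-good spaces}, preprint, 2024.

\bibitem{GM}
W.~M.~Goldman and J.~J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem{LM}
A.~Lazarev and M.~Markl, \emph{Disconnected rational homotopy theory}, Adv. Math. \textbf{283} (2015); arXiv:1305.1037.

\bibitem{Maunder}
J.~Maunder, \emph{Unbased rational homotopy theory: a Lie algebra approach}, arXiv:1511.07669.

\bibitem{Quillen}
D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

\end{thebibliography}

\end{document}
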